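# First-order transition in large deviations of work in the Dicke model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the work done when the coupling of the Dicke model is suddenly reduced, in particular from the superradiant to the normal phase, keeping the full Hamiltonian. In a quadratic approximation, Rotondo *et al.* [Phys. Rev. B **98**, 184303 (2018)] found a rate function that is linear beyond a singular point. We prove that the full model has no such branch, at any cavity frequency $\omega$ and atomic splitting $\Delta$. We then prove that it has a different, first-order transition whenever $\omega/\Delta$ is large enough. To leading order in $\ln(\omega/\Delta)$ we obtain the rate function, including a concave part that no Legendre transform can give. At the transition the work per atom jumps by about $2\omega\ln(\omega/\Delta)$, the atomic dipoles reverse relative to the field, and zeros of the Loschmidt amplitude reach the imaginary-time axis.

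*Introduction—* The rare fluctuations of a many-body system can have phase transitions even when its typical behavior is smooth. Large deviation theory describes them through rate functions and scaled cumulant generating functions (SCGFs), which play the roles of entropy and free energy [1].

For an isolated quantum system, a natural fluctuating quantity is the work $W$ done by a quench. Its generating function $\langle e^{-sW}\rangle$ is the Loschmidt amplitude at imaginary time [2]. Gambassi and Silva [3] distinguished class A, with bounded work and an SCGF finite for all $s$, from class B, with unbounded work and an SCGF that generically exists only above a threshold.

Rotondo *et al.* [4] reported a further regime for the Dicke model [5] quenched from its superradiant phase (SP) to its normal phase (NP). Their SCGF reaches the threshold with finite slope, so its Legendre transform is linear beyond a singular point. They read this as an indication of a phase transition. They left open the nature of the two phases and the relation to dynamical phase transitions [6].

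That calculation, like the earlier Ref. [7], uses the quadratic Holstein–Primakoff Hamiltonians [8]. These omit powers of the fraction of excited atoms, which is of order one after the quench, so the approximation is uncontrolled at the level of rate functions. Later exact results cover quadratic Hamiltonians [9] and the integrable Bose gas [10], but we know of none for the full Dicke model. The obstacle is that large work corresponds to $s<0$, where the imaginary-time path sum has terms of both signs.

In this work we treat the untruncated model. We (i) rewrite the quench as an evolution of the atoms in a time-dependent field; (ii) bound the Loschmidt amplitude for all parameters, which excludes the linear branch; (iii) establish a first-order transition for a fast cavity, $\omega\gg\Delta$, which is the hierarchy of scales in condensate realizations [11]. The estimates are proved in the Appendix.

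*The model—* With $\hbar=1$, and after the unitary sign changes $a\to-a$ and $J^{y,z}\to-J^{y,z}$, the Dicke Hamiltonian is

$$H(\Omega)=\omega n-\Delta J^z-\frac{\Omega}{\sqrt N}(a+a^\dagger)J^x, \tag{1}$$

where $n=a^\dagger a$ and $J^\alpha=\frac12\sum_{i=1}^N\sigma_i^\alpha$. The NP and SP meet at $\Omega_c=\sqrt{\omega\Delta}$ [12]. We consider any quench $\Omega_0\to\Omega$ with $0<\Omega<\Omega_0$. The protocol of Ref. [4] is the case $\Omega<\Omega_c<\Omega_0$.

The initial state $\psi$ is the ground state of $H_0=H(\Omega_0)-\epsilon J^x$, with energy $E_0$. All estimates are uniform in $0\le\epsilon\le\Delta$, so they cover both symmetric and symmetry-broken initial states. By the Perron–Frobenius theorem, $\psi$ is permutation symmetric and has non-negative components in the eigenbasis of $n$ and the $\sigma_i^z$.

Write $H=H(\Omega)$. Its ground energy $E$ satisfies $|E|\le N(\Delta/2+\Omega^2/4\omega)$. The work is the outcome of measuring $W=H-E$, and $w=W/N$. The Loschmidt amplitude and the finite-size SCGF are

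$$L(t)=\langle\psi|e^{-itW}|\psi\rangle,\qquad l_N(s)=\frac1N\ln L(-is). \tag{2}$$

We set $\omega=1$ in derivations and write $y_+=\max(y,0)$.

*Field and atoms: the coherent-state picture—* For $s=-2T<0$ we have $L(-is)=e^{sE}\|\Phi\|^2$, where $\Phi=e^{TH}\psi$. To any state $\chi$ we associate its Bargmann function [13], $\chi(X)=\langle0|e^{\sqrt NXa}|\chi\rangle$, which is a vector in the atomic space. For complex $X$ and $-T\le\tau\le T$, define

$$\Theta(\tau)=e^{bn}\,e^{\sqrt NXe^{-|\tau|}a}\,e^{\tau_+H}\psi,\qquad b=\frac T2-|\tau|. \tag{3}$$

The vacuum component of $\Theta(T)$ is $\Phi(Y)$, with $Y=Xe^{-T}$. Differentiating, and using $(H_0-E_0)\psi=0$ for $\tau<0$, gives the exact equation

$$\partial_\tau\Theta=(hJ^x+\tilde\Delta J^z+V)\Theta. \tag{4}$$

With $B=(e^{-b}a+e^ba^\dagger)/\sqrt N$, the coefficients are

$$\begin{aligned}
\tau<0:&\quad h=\Omega_0Xe^{\tau},&&\tilde\Delta=\Delta,&&V=E_0+\epsilon J^x+\Omega_0BJ^x,\\
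\tau>0:&\quad h=-\Omega Xe^{-\tau},&&\tilde\Delta=-\Delta,&&V=-\Omega BJ^x.
\end{aligned}$$

Apart from $V$, the atoms evolve independently in a field that reverses at the quench.

*Loschmidt amplitude—* Our first result holds for all $\omega,\Delta>0$. There is a constant $C$ such that, for all $N$ and all $s\le0$,

$$\lambda_-e^{-\omega s}-Ce^{-\omega s/2}\le l_N(s)\le\lambda_+e^{-\omega s}+Ce^{-\omega s/2},\qquad \lambda_\pm=\frac{(\Omega_0\pm\Omega)^2}{4\omega^2}. \tag{5}$$

Thus $L(t)$ is entire, and the SCGF has no threshold although the work is unbounded. Chernoff's inequality gives, for $w\ge\omega\lambda_+$,

$$-\frac1N\ln\mathrm{Prob}(W\ge Nw)\ge\frac w\omega\ln\frac{w}{e\,\omega\lambda_+}-C\sqrt{\frac{w}{\omega\lambda_+}}. \tag{6}$$

This excludes both the asymptotically linear tail of class B and the exactly linear branch of Ref. [4].

The two coefficients $\lambda_\pm$ turn out to describe two phases. From now on we fix $\Omega_0/\Omega_c$ and $\Omega/\Omega_c$ and take

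$$\Lambda=\ln(\omega/\Delta)$$

large. The natural variables are

$$z=\frac{\Omega^2e^{-\omega s}}{\omega^2\Lambda},\qquad x=\frac{\Omega X}{\omega\Lambda},\qquad u=\frac{w}{\omega\Lambda},\qquad d_\pm=\frac{\Omega_0\pm\Omega}{2\Omega},$$

so that $d_+-d_-=1$. We keep $z$ in a compact subset of $(0,\infty)$ and $|x|$ bounded. The central estimate, valid as $\Lambda\to\infty$ uniformly in $N$, is

$$\frac{\ln\|\Theta(T)\|}{N\Lambda}\le F(|\mathrm{Re}\,x|)+o(1),\qquad F(x)=d_-x+(x-1)_+, \tag{7}$$

with equality for real $x>0$. The second term of $F$ comes from reversing an atom, which costs an amplitude of about $e^{-\Lambda}$ and gains a factor $e^{x\Lambda}$.

*Statistics of work—* Let $s_1$ be the value of $s$ at which $z=1$. Our main result is that, for every interval $A\subset[0,\infty)$ of positive length,

$$\frac1{N\Lambda}\ln\left\langle e^{-s_1W}\,\mathbf 1_{u\in A}\right\rangle\longrightarrow-\inf_{u\in A}I(u) \tag{8}$$

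as $N,\Lambda\to\infty$ at arbitrary relative rates, where

$$I(u)=\begin{cases}
u\ln\dfrac{u}{e\,d_-^2},&0\le u\le d_-,\\[2mm]
-u\ln\dfrac ue-2d_-,&d_-\le u\le d_+,\\[2mm]
u\ln\dfrac{u}{e\,d_+^2}+2,&u\ge d_+.
\end{cases} \tag{9}$$

In this sense the rate function of the work is $p(w)\simeq-s_1w+\Lambda I(u)$. It consists of two Poisson branches joined by a concave arc.

The exponential moments are controlled by Eq. (A12) below, so Varadhan's lemma [14] gives $l_N/\Lambda\to\sup_u[u\ln z-I(u)]$. Explicitly,

$$l_N(s)=\max\left\{\lambda_-e^{-\omega s},\ \lambda_+e^{-\omega s}-2\Lambda\right\}+o(\Lambda). \tag{10}$$

The branches cross at $z_c=2\Omega/\Omega_0$. There the supremum is attained at exactly two points, $u_\pm=z_cd_\pm^2$. In the original variables,

$$s_c=-\frac1\omega\ln\frac{2\omega^2\Lambda}{\Omega_0\Omega},\qquad w_\pm=\omega\Lambda\frac{(\Omega_0\pm\Omega)^2}{2\Omega_0\Omega},\qquad w_+-w_-=2\omega\Lambda. \tag{11}$$

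We now show that the transition is sharp at *fixed* large $\Lambda$. Let $P_s$ be the work distribution reweighted by $e^{-sW}$ and normalized. Fix a small $\eta>0$ and let $U_\pm$ be the windows $|u-u_\pm|\le\eta$.

By Eq. (8), there is an arbitrarily short interval of $z$ around $z_c$ with the following properties, for all sufficiently large $N$ and $\Lambda$. Throughout the interval, the weight outside $U_-\cup U_+$ is at most $e^{-c_0N\Lambda}$, with $c_0>0$. At its lower end almost all the weight lies in $U_-$, and at its upper end in $U_+$. By continuity, some $s_N$ in between satisfies

$$P_{s_N}(U_-)=P_{s_N}(U_+)\ge\tfrac12\left(1-e^{-c_0N\Lambda}\right). \tag{12}$$

This is coexistence of two phases separated by an extensive barrier.

Now fix $\Lambda$ and let $N\to\infty$. By Eq. (6) the distributions are exponentially tight. Every sequence of sizes therefore has a subsequence along which a rate function $p$ exists [14] and $s_N\to s_*$. By Eq. (5) and Varadhan's lemma, $l_N(s)\to l(s)=\sup_w[-sw-p(w)]$, and $P_{s_N}$ has rate function $p(w)+s_*w+l(s_*)$. Equation (12) forces this function to vanish somewhere in each window and to be at least $c_0\Lambda$ outside them. Every such limit thus has three properties:

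(a) **The SCGF has a kink.** Its slope jumps at $s_*$ by $2\omega\Lambda$, up to an error of at most $2\eta\omega\Lambda$.

(b) **The rate function is not convex.** The Legendre transform of $l$ gives only its convex envelope. The envelope has a linear segment of finite length and is non-analytic at both ends of it.

(c) **Zeros of $L(t)$ accumulate at $t=-is_*$.** Otherwise, along a subsequence, $l_N$ would be analytic in a fixed disc around $s_*$, with $\mathrm{Re}\,l_N(s)\le l_N(\mathrm{Re}\,s)$ bounded above. The Borel–Carathéodory and Montel theorems would then make $l$ analytic, contradicting (a).

The phases have a simple order parameter. In the normalized state $\Phi$, measure $J^x$ together with the coherent-state amplitude $\alpha$ of the field. As $N,\Lambda\to\infty$, in probability,

$$\frac{2J^x}{N}\,\mathrm{sgn}(\mathrm{Re}\,\alpha)\longrightarrow\begin{cases}+1,&z<z_c,\\-1,&z>z_c.\end{cases} \tag{13}$$

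The dipoles follow the field in the low-work phase and oppose it in the high-work phase. This suggests a simple reading of Eq. (10). Reversing a fraction $\varphi$ of the atoms enlarges the displacement of the field from its post-quench equilibrium and contributes $\Lambda[z(d_-+\varphi)^2-2\varphi]$ to the SCGF. The expression is convex in $\varphi$, so its maximum jumps from $\varphi=0$ to $\varphi=1$.

*Discussion and Conclusions—* The Dicke model does have a phase transition in the rare fluctuations of the work, as Ref. [4] proposed, but the linear branch found there comes from the quadratic approximation. The transition established here is first order and occurs inside the domain of the SCGF. It does not require the quench to cross $\Omega_c$. By (c), it involves the same accumulation of zeros as a dynamical phase transition [6, 15, 16], on the imaginary rather than the real time axis.

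Equations (5) and (6) hold for every $\omega/\Delta$. The transition is proved only above a value of $\omega/\Delta$ that depends on the two coupling ratios and that we have not computed, so its fate near resonance is open. At fixed $\Lambda$ we have shown that every thermodynamic limit has properties (a)–(c). We have not shown that this limit is unique, or decided whether the non-convex function $p$ is itself analytic.

## Appendix: Weighted-norm estimates

We set $\omega=1$ and use exponential weights in the manner of Agmon [17]. Finiteness of all exponential moments of $n$ is known for spin-boson ground states [18]; here we need bounds uniform in $N$.

All vectors below lie in the common domain of the operators $e^{bn}$, $b\in\mathbb R$. For $\psi$ this follows from Eq. (A2). The domain is preserved by $e^{\zeta a}$ and by $e^{\tau H}$, whose interaction-picture Dyson series has $j$th term $O(C^j/\sqrt{j!})$ in each weighted norm.

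### Photon weights

In any normalized state, the Cauchy–Schwarz inequality gives

$$\left|\mathrm{Re}\langle e^{bn}He^{-bn}\rangle-\langle n\rangle+\Delta\langle J^z\rangle\right|\le\Omega\cosh b\,\sqrt{N\langle n\rangle}. \tag{A1}$$

Apply the analogous bound for $H_0$ in the state $e^{bn}\psi$. A trial state with no photons gives $E_0\le-\frac N2\sqrt{\Delta^2+\epsilon^2}$, and hence $\langle n\rangle\le N\Omega_0^2\cosh^2b$. Integrating in $b$,

$$\frac1N\ln\|e^{bn}\psi\|\le\Omega_0^2\left(\frac{e^{2b}}8+\frac b2\right),\qquad b\ge0. \tag{A2}$$

To justify this, first use the bounded weight $e^{b\min(n,K)}$, for which the same inequalities hold, and then let $K\to\infty$.

Next let $b$ depend on $\tau$, with $\gamma=-(\dot b\pm1)>0$. Using (A1) and maximizing over $\langle n\rangle$ gives, for any $\chi$,

$$\frac{d}{d\tau}\frac1N\ln\|e^{bn}e^{\pm\tau H}\chi\|\le\frac\Delta2+\frac{\Omega^2\cosh^2b}{4\gamma}. \tag{A3}$$

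Put $Q_\pm(\tau)=\Omega_0\pm\Omega(1-e^{-\tau})$ and $Q_\pm=Q_\pm(T)$, and choose

$$b_\pm(\tau)=\pm\left[T-\tau-\tfrac12\ln\frac{Q_\pm(\tau)}{Q_\pm}\right].$$

Then $b_\pm(T)=0$, $\gamma=\Omega e^{-\tau}/[2Q_\pm(\tau)]$, and $\cosh^2b_\pm\le e^{2(T-\tau)}Q_\pm/[4Q_\pm(\tau)]+C$. Integration yields

$$\frac1N\ln\|e^{\pm TH}e^{-b_\pm(0)n}\|\le\frac{\Omega Q_\pm}8e^{2T}+C\Omega_0^2e^T+\frac{\Delta T}2, \tag{A4}$$

where $C$ depends only on $\Omega/\Omega_0$. Since $e^{2b_+(0)}=e^{2T}Q_+/\Omega_0$, combining (A2) and (A4) gives

$$\frac1N\ln\|e^{TH}\psi\|\le\frac{(\Omega_0+\Omega)^2}8e^{2T}+C\Omega_0^2e^T+\frac{\Delta T}2. \tag{A5}$$

This proves the upper bound in Eq. (5).

For the lower bound, let $|\pm\rangle$ be the eigenstates of $\sigma^x$, and let $\psi_+(X)$ be the component of $\psi(X)$ along $|{+}\cdots{+}\rangle$. For $X>0$, positivity in the $\sigma^z$ basis gives $|\langle{+}\cdots{+}|J^z|\psi(X)\rangle|\le\frac N2\psi_+(X)$. The eigenvalue equation and the bound $E_0\ge-N(\Omega_0^2/4+\Delta/2+\epsilon/2)$ then imply

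$$\left(X-\frac{\Omega_0}2\right)\psi_+'\ge N\left[\frac{\Omega_0}2\left(X-\frac{\Omega_0}2\right)-\Delta\right]\psi_+ .$$

Set $X_0=3\Omega_0/2$. Since $\langle n\rangle\le N\Omega_0^2$, at least half the weight of $\psi$ has $n\le NX_0^2$, and for those $n$ we have $(NX_0^2)^n/n!\ge1$. Positivity then gives $\psi_+(X_0)\ge2^{-(N+1)/2}$. Therefore

$$\frac1N\ln\psi_+(X)\ge\frac{\Omega_0X}2-\frac{3\Omega_0^2}4-\Delta\ln\frac X{\Omega_0}-\ln2,\qquad X\ge X_0. \tag{A6}$$

On the other hand, Cauchy–Schwarz gives

$$\psi_+(X)\le\|e^{TH}\psi\|\,\|e^{-TH}e^{-b_-(0)n}\|\,\exp\left(\tfrac12NX^2e^{2b_-(0)}\right),$$

with $e^{2b_-(0)}=e^{-2T}\Omega_0/Q_-$. For large $T$, take $X=Q_-e^{2T}/2$ and use (A4) and (A6):

$$\frac1N\ln\|e^{TH}\psi\|\ge\frac{(\Omega_0-\Omega)Q_-}8e^{2T}-O(e^T).$$

Since $Q_-\ge\Omega_0-\Omega$, this is the lower bound in Eq. (5). For bounded $T$ that bound follows from $l_N\ge0$ by enlarging $C$.

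### Atomic weights

We now work in the fast-cavity regime, where

$$\Delta=e^{-\Lambda},\qquad \Omega,\Omega_0\asymp e^{-\Lambda/2},\qquad T=\tfrac12\Lambda+O(\ln\Lambda),\qquad |Y|^2=\Lambda|x|^2/z.$$

Constants are independent of $N$, $\Lambda$ and $\epsilon$. We take $\mathrm{Re}\,x\ge0$. The upper bounds do not use the sign of $\epsilon$, so parity extends them to $\mathrm{Re}\,x<0$ with $|+\rangle$ and $|-\rangle$ exchanged. Define

$$M_0=\int_{-T}^0\mathrm{Re}\,h\,d\tau,\qquad M=\int_0^T|\mathrm{Re}\,h|\,d\tau=\frac{\Omega}{\Omega_0}M_0=\Lambda\,\mathrm{Re}\,x+o(1).$$

**A moving frame.** On each side of $\tau=0$, let $\rho$ solve $\dot\rho=-h\rho+\tilde\Delta/2$, with $\rho(\pm T)=0$. The sign of $\mathrm{Re}\,h$ ensures $|\rho|\le\Delta T/2$. At the quench, $\rho$ jumps by

$$\kappa=\frac\Delta2\int_0^T\left[e^{-\Omega X(1-e^{-t})}-e^{-\Omega_0X(1-e^{-t})}\right]dt.$$

We always have $|\kappa|\le\Delta T$. For fixed real $x>0$, Laplace's method gives $\kappa\sim\Delta(1-\Omega/\Omega_0)/(2x\Lambda)$, so $\ln\kappa=-\Lambda+O(\ln\Lambda)$.

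Let $k_i$ project atom $i$ onto $|-\rangle$. For weights $-\Lambda/2\le\mu_i\le9\Lambda/8$, define, in the basis $(|+\rangle,|-\rangle)$,

$$S_i=\begin{pmatrix}1&0\\-e^{\mu_i}\rho&e^{\mu_i}\end{pmatrix},\qquad f(\tau,\mu)=\frac1N\ln\Big\|\bigotimes_iS_i\,\Theta(\tau)\Big\|-\frac12\int_{-T}^\tau\mathrm{Re}\,h\,d\tau'.$$

Averages below refer to the normalized weighted vector. Since $S_i$ depends on $\mu_i$ only through a left factor $e^{\mu_ik_i}$, the function $f$ is convex in $\mu$, with $\partial_{\mu_i}f=\langle k_i\rangle/N$. Put $\bar k=\sum_i\partial_{\mu_i}f\in[0,1]$. We claim that, for $\tau\ne0$ and whenever $f\ge-\Lambda$,

$$\partial_\tau f=-(\mathrm{Re}\,h)\,\bar k+O(e^{-\Lambda/9}). \tag{A7}$$

By the equation for $\rho$, the one-atom generator in the moving frame is

$$\frac h2-hk_i+\frac{\tilde\Delta}2\begin{pmatrix}\rho&e^{-\mu_i}\\-e^{\mu_i}\rho^2&-\rho\end{pmatrix}.$$

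The last term is $O(e^{-\Lambda/2})$. To bound the contribution of $V$ we need the photon number. Normal ordering gives

$$\|e^{bn}e^{\zeta a}\|=\exp\frac{|\zeta|^2}{2(1-e^{2b})},\qquad b<0. \tag{A8}$$

We can write $e^{2n}\Theta(-T)=e^{(2-T)n}e^{\sqrt NYe^{-T/2}a}e^{Tn/2}\psi$. Equations (A2) and (A8) then give $\|e^{2n}\Theta(-T)\|\le e^{o(1)N}$. In particular $f(-T,0)\le o(1)$.

The coefficients of $aJ^x/\sqrt N$ and $a^\dagger J^x/\sqrt N$ in $V$ are at most $g=\Omega_0e^{T/2}=O(\Lambda^{1/4}e^{-\Lambda/4})$ in modulus. Let $\beta(\tau)$ decrease linearly from 2 to 1. As in (A3), the derivative of $N^{-1}\ln\|e^{\beta n}\Theta\|$ is at most $|h|/2+O(\Delta+g+g^2T)$. Hence $\|e^n\Theta(\tau)\|\le e^{CN\Lambda}$ throughout.

The operator $\bigotimes_iS_i$ commutes with $n$ and has norm at most $e^{CN\Lambda}$. So if $f\ge-\Lambda$, Jensen's inequality gives $\langle n\rangle\le CN\Lambda$. Finally,

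$$\|S_i\sigma_i^xS_i^{-1}\|\le1+2e^{\mu_i}|\rho|\le1+Te^{\Lambda/8}.$$

Thus $V$ contributes $O\big((\Delta+g\sqrt\Lambda)Te^{\Lambda/8}\big)=O(e^{-\Lambda/9})$ to $\partial_\tau f$. This proves (A7).

Along a path $\mu(\tau)$, Eq. (A7) becomes

$$\frac{df}{d\tau}=\frac1N\sum_i(\dot\mu_i-\mathrm{Re}\,h)\langle k_i\rangle+O(e^{-\Lambda/9}).$$

In particular, $f$ changes by only $o(1)$ along a characteristic, $\dot\mu_i=\mathrm{Re}\,h$. At $\tau=0$ the weighted vector is multiplied by $\bigotimes_iK_i$, where

$$K_i=\begin{pmatrix}1&0\\-t_i&1\end{pmatrix},\qquad t_i=\kappa e^{\mu_i}.$$

The restriction $f\ge-\Lambda$ is harmless. For upper bounds we follow $\max(f,-\Lambda)$. In the lower bounds, $f$ starts above $-O(\ln\Lambda)$ and stays there.

**Upper bound.** Let $m=\min(\Lambda,M_0)$. For final weights $|\theta_i|\le\Lambda/2$,

$$f(T,\theta)\le\frac1N\sum_i(M+\theta_i-m)_++O(\ln\Lambda). \tag{A9}$$

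For $\tau<0$, follow $\mu_i=\min(\Lambda,\int_{-T}^\tau\mathrm{Re}\,h)$. This keeps $f\le o(1)$ and ends at $\mu_i=m$. The jump adds at most $\ln(1+T)$.

For $\tau>0$, follow $\mu_i=\min(\Lambda,\theta_i+\int_\tau^T|\mathrm{Re}\,h|)$. Resetting the weight of atom $i$ at $\tau=0^+$ adds at most $(\mu_i(0^+)-m)_+/N$. The period during which $\mu_i=\Lambda$ adds at most $(M+\theta_i-\Lambda)_+/N$. These contributions sum to (A9).

**Lower bound.** Fix a real $x>0$, and choose $0<c\le1/16$ with $(1+2c)\Omega<(1-c)\Omega_0$. We show that

$$f(T,\theta)\ge\frac1N\sum_i(M+\theta_i-\Lambda)_+-O(\ln\Lambda) \tag{A10}$$

if $\theta=0$, and also if $|M-\Lambda|$ and all $|\theta_i|$ are at most $c\Lambda/2$.

The $S_i$ leave the all-plus component unchanged. Equation (A6) therefore gives $f(0^\pm,\mu)\ge-O(1)$ for every $\mu$. Following a characteristic proves (A10) for $\theta=0$ and $M\le\Lambda$.

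In the remaining cases $M\ge(1-c)\Lambda$, so $M_0\ge(1+2c)\Lambda$. The path used above for $\tau<0$, now capped at $(1+2c)\Lambda$, gives $f(0^-,\mu)\le o(1)$ whenever all $\mu_i\le(1+2c)\Lambda$. Together with $f\ge-O(1)$, convexity implies $\bar k(0^-,\mu)=O(1/\Lambda)$ whenever all $\mu_i\le(1+c)\Lambda$.

Direct diagonalization gives, uniformly in $t_i>0$,

$$\frac12\ln K_i^\dagger K_i=\operatorname{arsinh}\Big(\frac{t_i}2\Big)\,\frac{t_i\sigma_i^x-2\sigma_i^z}{\sqrt{t_i^2+4}}=(\ln t_i)_+(1-2k_i)+O(1).$$

By Jensen's inequality, the jump of $f$ is at least $\frac1{2N}\sum_i\langle\ln K_i^\dagger K_i\rangle$. Since $(\ln t_i)_+=O(\Lambda)$ and $\bar k=O(1/\Lambda)$,

$$f(0^+,\mu)\ge\frac1N\sum_i(\mu_i-\Lambda)_+-O(\ln\Lambda),\qquad\mu_i\le(1+c)\Lambda. \tag{A11}$$

Following characteristics from $\mu_i=M+\theta_i$ proves (A10), except when $\theta=0$ and $M>(1+c)\Lambda$.

For this last case, compare the uniform weights $\mu'=\Lambda$ and $\mu''=(1+c)\Lambda$. At $\tau=0^+$, Eq. (A11) and the bound $f(0^+,\mu')\le O(\ln\Lambda)$ found above give

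$$f(\tau,\mu'')-f(\tau,\mu')\ge c\Lambda-O(\ln\Lambda).$$

By (A7), the derivative of this difference for $\tau>0$ is $|h|[\bar k(\mu'')-\bar k(\mu')]+O(e^{-\Lambda/9})$. The first term is non-negative by convexity, so the inequality persists for all $\tau>0$. Convexity then gives $\bar k(\tau,\mu'')\ge1-O(\ln\Lambda/\Lambda)$.

Hold the weight at $\mu''$ until $\int_\tau^T|h|=\mu''$. During this period $f$ grows by $M-\mu''-O(\ln\Lambda)$. Then follow the characteristic down to zero weight. The total is $c\Lambda+M-\mu''=M-\Lambda$, up to $O(\ln\Lambda)$, which completes the proof of (A10).

Since $\rho(T)=0$ and $(M_0-M)/2=d_-M$,

$$\frac1N\ln\left\|e^{\sum_i\theta_ik_i}\Theta(T)\right\|=d_-M+f(T,\theta).$$

At $\theta=0$ we have $(M-m)_+=(M-\Lambda)_+$, because $M\le M_0$. Equations (A9) and (A10) therefore prove Eq. (7).

### Distribution of the work

**Reduction to photon number.** For fixed $0<t<t'$, Eq. (A3) with $b$ linear in $\tau$ bounds both $\|e^{tH}e^{-t'n}\|$ and $\|e^{tn}e^{-t'H}\|$ by $e^{o(1)N}$. Together with (A5), this gives

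$$\|e^{tH}\Phi\|+\|e^{tn}\Phi\|\le e^{C_tN\Lambda},\qquad t\ge0. \tag{A12}$$

It also gives, for $u'<u$,

$$\|\mathbf 1_{H\ge N\Lambda u}\,\mathbf 1_{n\le N\Lambda u'}\|\le e^{-N\Lambda(tu-t'u'-o(1))},$$

and the same bound with $H$ and $n$ exchanged. The number $tu-t'u'$ can be made arbitrarily large. Hence $H$ and $n$ have the same large deviations in $\Phi$ on the scale $N\Lambda$. The shift $E=O(N\Delta)$ and the factor $e^{sE}$ are negligible. It therefore suffices to prove Eq. (8) for the weights $\|\Phi_j\|^2$, where $\Phi_j$ is the $j$-photon component at $z=1$ and $j=N\Lambda u$. By (A12) we may restrict to bounded $u$.

**Upper bound.** Apply Cauchy's estimate to $\Phi(Y)=\sum_j(\sqrt NY)^j\Phi_j/\sqrt{j!}$ on the circle $|Y|=x\sqrt\Lambda$. With Eq. (7) and Stirling's formula,

$$\frac{\ln\|\Phi_j\|^2}{N\Lambda}\le u\ln\frac ue+2F(x)-2u\ln x+o(1). \tag{A13}$$

The minimum over $x$ lies at $u/d_-$, $1$ and $u/d_+$ in the three ranges of Eq. (9), and equals $-I(u)$.

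**Lower bound.** Let $R$ be an atomic operator with $\|R\|\le1$, let $G$ be an affine function, and let $x_0>0$. Suppose that

1. $\|R\Phi(Y)\|\le e^{N\Lambda(G(x)+o(1))}$ on each circle $|Y|=x\sqrt\Lambda$ with $x$ near $x_0$;
2. $\|R\Theta(T)\|\ge e^{N\Lambda(G(x_0)-o(1))}$ at $x=x_0$.

Expand $R\Theta(T)=e^{-Tn/2}e^{\zeta a}R\Phi$, with $\zeta=x_0\sqrt{N\Lambda}$, in the components $\Phi_j$. The part with $j>KN\Lambda$ is negligible for large fixed $K$, by (A8) and (A12). For the rest, expanding $e^{\zeta a}$ gives

$$\|e^{-Tn/2}e^{\zeta a}|j\rangle\|^2\le\frac{\zeta^{2j}}{j!}\exp\frac{e^{-T}j^2}{\zeta^2}=\frac{\zeta^{2j}}{j!}e^{o(1)N}.$$

By condition 1 and Cauchy's estimate, the $j$th term has norm at most $\exp\{N\Lambda[G(x)-u\ln(x/x_0)+o(1)]\}$ for all $x$ near $x_0$. If $u$ stays away from $u_0=x_0G'$, a suitable $x$ makes the bracket strictly smaller than $G(x_0)$. There are only $e^{o(N\Lambda)}$ terms, so condition 2 must be met by a term with $u\to u_0$. For that term,

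$$\frac{\ln\|\Phi_j\|^2}{N\Lambda}\ge u_0\ln\frac{u_0}e+2G(x_0)-2u_0\ln x_0-o(1). \tag{A14}$$

Take $R=1$, $x_0\ne1$ and $G=F$ near $x_0$. Then (A14) matches (A13) for $0<u<d_-$ and for $u>d_+$.

On the concave arc, write $u=d_-+\varphi$ with $0<\varphi<1$. Give $\lfloor\varphi N\rfloor$ atoms the weight $\theta_i=c\Lambda/2$ and the others $\theta_i=-c\Lambda/2$. Let $R$ be $e^{\sum_i\theta_ik_i}$ divided by its norm, and set

$$G_\varphi(x)=d_-x+\varphi(x-1).$$

Equation (A10) gives condition 2 with $G=G_\varphi$ for $x_0$ near 1.

For condition 1, consider points $x'$ on a circle of radius $x$ near 1. Equation (A9) bounds the exponent by $G_\varphi(x)$ where $\mathrm{Re}\,x'\ge1-c/2$. By parity, it bounds it by $G_{1-\varphi}(x)$ where $\mathrm{Re}\,x'\le-(1-c/2)$. Elsewhere, Eq. (7) gives the bound $d_-(1-c/2)<G_\varphi(x)$.

Choose $x_0>1$ if $\varphi\ge1/2$ and $x_0<1$ otherwise. Then $G_{1-\varphi}\le G_\varphi$ near $x_0$, and condition 1 holds. Letting $x_0\to1$ in (A14) gives $u\ln(u/e)+2d_-=-I(u)$. Since $I$ is continuous, Eq. (8) follows.

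**Order parameter.** With $\alpha^*=\sqrt NY$, the density of the measured field is proportional to $e^{-N|Y|^2}\|\Phi(Y)\|^2$. Large $|x|$ is negligible by (A12). For bounded $x$, Eq. (7) bounds the exponent of this density, in units of $N\Lambda$, by $2F(|\mathrm{Re}\,x|)-|x|^2/z$.

The maximum of this function equals the exponent of $\|\Phi\|^2$ given by Eq. (10). The outcome therefore concentrates at the maximizers. These are $x=\pm d_-z$, with $d_-z<1$, for $z<z_c$, and $x=\pm d_+z$, with $d_+z>1$, for $z>z_c$.

Near $x=d_-z$, apply (A9) with $\theta_i=\delta\Lambda$ and $\delta>0$ small. Near $x=d_+z$, apply it with $\theta_i=-\delta\Lambda$. The exponential Chebyshev inequality shows that $N^{-1}\sum_ik_i$ tends to 0 in the first case and to 1 in the second. Parity handles the negative maximizers, which proves Eq. (13).

## References

[1] H. Touchette, Phys. Rep. **478**, 1 (2009).

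[2] A. Silva, Phys. Rev. Lett. **101**, 120603 (2008).

[3] A. Gambassi and A. Silva, Phys. Rev. Lett. **109**, 250602 (2012).

[4] P. Rotondo, J. Minář, J. P. Garrahan, I. Lesanovsky, and M. Marcuzzi, Phys. Rev. B **98**, 184303 (2018); arXiv:1802.09293.

[5] R. H. Dicke, Phys. Rev. **93**, 99 (1954).

[6] M. Heyl, A. Polkovnikov, and S. Kehrein, Phys. Rev. Lett. **110**, 135704 (2013).

[7] F. N. C. Paraan and A. Silva, Phys. Rev. E **80**, 061130 (2009).

[8] C. Emary and T. Brandes, Phys. Rev. E **67**, 066203 (2003).

[9] F. Nicacio and R. N. P. Maia, arXiv:2609.16435.

[10] G. Perfetto, L. Piroli, and A. Gambassi, arXiv:1904.06259.

[11] K. Baumann, C. Guerlin, F. Brennecke, and T. Esslinger, Nature **464**, 1301 (2010).

[12] K. Hepp and E. H. Lieb, Ann. Phys. **76**, 360 (1973).

[13] V. Bargmann, Commun. Pure Appl. Math. **14**, 187 (1961).

[14] A. Dembo and O. Zeitouni, *Large Deviations Techniques and Applications*, 2nd ed. (Springer, 1998), Lemma 4.1.23 and Theorem 4.3.1.

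[15] T. Obuchi, S. Suzuki, and K. Takahashi, arXiv:1702.05396.

[16] Á. L. Corps, P. Stránský, and P. Cejnar, arXiv:2212.08028.

[17] S. Agmon, *Lectures on Exponential Decay of Solutions of Second-Order Elliptic Equations* (Princeton University Press, 1982).

[18] M. Hirokawa, F. Hiroshima, and J. Lőrinczi, arXiv:1209.5521, and references therein.
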